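# A short proof of uniform well-posedness and kernel stability for the Westervelt equation with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaltenbacher, Meliani and Nikolić proved that the Westervelt equation with a coercive memory kernel is locally well posed, uniformly in the kernel, and that its solution depends Hölder continuously on the kernel. We derive both statements from one basic energy inequality, applied once to $\Delta u$ and once to the difference of two solutions. No linearized problem is solved. The proof needs fewer hypotheses and improves the Hölder exponent from $1/2$ to the optimal value $2/3$.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded $C^3$ domain, and let $A=-\Delta$ with Dirichlet conditions. Put $V_j=D(A^{j/2})$ and $|g|_j=\|A^{j/2}g\|_{L^2}$. By elliptic regularity [7, §6.3],
$$V_0=L^2,\quad V_1=H^1_0,\quad V_2=H^2\cap H_0^1,\quad V_3=\{g\in H^3: g=\Delta g=0\text{ on }\partial\Omega\},$$
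and $|\cdot|_j$ is equivalent to the $H^j$ norm. We write $(\cdot,\cdot)$ for the $L^2$ product and abbreviate $L^p(0,T;V_j)$ to $L^pV_j$, and similarly for Sobolev spaces in time. The solution space is $\mathcal U=L^\infty V_3\cap W^{1,\infty}V_2\cap H^2V_1$. We use the norms
$$\|w\|_E^2=\operatorname*{ess\,sup}_{0<t<T}\big(|w_t|_0^2+|w|_1^2\big),\qquad \|u\|_{\mathcal U}^2=\|Au\|_E^2+\|u_{tt}\|_{L^2V_1}^2 .$$

For $c>0$ and $k\in\mathbb R$, the Westervelt equation with memory is
$$(u+ku^2)_{tt}+c^2Au+K*Au_t=f,\qquad (u,u_t)(0)=(u_0,u_1).\tag{1}$$
Its first term equals $((1+2ku)u_t)_t$, and $*$ is convolution over $[0,t]$. A *kernel* $K$ is the sum of an $L^1$ function and a multiple of the Dirac mass $\delta_0$. Its total variation is $\|K\|_{\mathcal M}$. We assume that, for some $\kappa>0$,
$$\int_0^t(K*y,y)\,ds\ge\kappa\int_0^t|K*y|_0^2\,ds\qquad\text{for all }y\in L^2V_0,\ 0<t<T.\tag{2}$$

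### The known result

**Theorem A** (Kaltenbacher, Meliani and Nikolić [1, Theorems 3.1 and 4.1]). *Let the kernels $K_\varepsilon$ on $[0,T_0]$ satisfy (2) with a common $\kappa$, and let $\sup_\varepsilon\|K_\varepsilon\|_{\mathcal M}<\infty$. For every $r>0$ there are $r_0>0$ and $T\in(0,T_0]$, independent of $\varepsilon$, with the following property. If*
$$|u_0|_3+|u_1|_2+\|f\|_{H^1(0,T_0;V_1)}\le r,\qquad |u_0|_1+|u_1|_0+\|f\|_{L^1(0,T_0;V_0)}\le r_0,$$
*then (1) with $K=K_\varepsilon$ has a unique solution $u^\varepsilon\in\mathcal U$. Uniformly in $\varepsilon$ and $\varepsilon'$,*
$$\|u^\varepsilon\|_{\mathcal U}\lesssim|u_0|_3+|u_1|_2+\|f\|_{H^1V_1},$$
$$\|u^\varepsilon-u^{\varepsilon'}\|_E\lesssim\min\Big\{\|K_\varepsilon-K_{\varepsilon'}\|_{\mathcal M},\ \|(K_\varepsilon-K_{\varepsilon'})*1\|_{L^1(0,T)}^{1/2}\Big\}.$$

The proof in [1] is the only one I know at this generality. It freezes the coefficient $1+2ku$ and develops existence, uniqueness and a higher-order estimate for the resulting linear problem. A separate lower-order estimate and Agmon's inequality keep the coefficient positive. One then finds an invariant ball, proves contractivity in a weaker norm, and checks that the ball is closed in that norm. Stability in the kernel is proved afterwards.

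Linearization and contraction are also used for $K=\varepsilon\delta_0$ in [2], for particular fractional kernels in [3, 4], and for related models in [5, 6].

### What is new

We give a direct proof of the following stronger statement.

**Theorem 1.** *There are $\eta,C>0$, depending only on $\Omega,c,k,\kappa$, with the following property. Let $0<T\le1$ and $(u_0,u_1,f)\in V_3\times V_2\times H^1V_1$. Put*
$$D=|u_0|_3+|u_1|_2+|f(0)|_1+\|f_t\|_{L^1V_1},$$
*and assume $|u_0|_2+\sqrt T\,D\le\eta$. For every kernel $K$ satisfying (2), problem (1) has exactly one solution $u\in\mathcal U$, and $\|u\|_{\mathcal U}\le CD$. If $\tilde u$ is the solution for another such kernel $\tilde K$, then*
$$\|u-\tilde u\|_E\le CD\min\Big\{\|K-\tilde K\|_{\mathcal M},\ \|(K-\tilde K)*1\|_{L^1(0,T)}^{2/3}\Big\}.\tag{3}$$

**Theorem 1 implies Theorem A.** Under the hypotheses of Theorem A we have $|u_0|_2^2\le|u_0|_1|u_0|_3\le r_0r$, and $D\le C(T_0)r$ for all $T\le T_0$. So Theorem 1 applies once $r_0$ and $T$ are small in terms of $r$. For this $T$ we have $D\le C(T)(|u_0|_3+|u_1|_2+\|f\|_{H^1V_1})$, which gives the bound in $\mathcal U$. The exponent $1/2$ follows from (3), the bound $\|u-\tilde u\|_E\le CD$, and $\min\{1,x^{2/3}\}\le x^{1/2}$.

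The simplification comes from keeping the nonlinearity in the form $(u+ku^2)_{tt}$ and using the identities
$$\begin{aligned}A(u+ku^2)&=(1+2ku)Au-2k|\nabla u|^2,\\ (u+ku^2)-(\tilde u+k\tilde u^2)&=(1+k(u+\tilde u))(u-\tilde u).\end{aligned}\tag{4}$$
They show that $Au$ and $u-\tilde u$ satisfy equations of the same form. One energy inequality therefore gives the a priori bound, uniqueness and stability. The a priori bound closes directly on the nonlinear Galerkin system.

This removes the linear existence theory, the lower-order smallness estimate, Agmon's inequality, and the invariance, contraction and closedness arguments. No uniform bound on $\|K\|_{\mathcal M}$ is needed.

The Galerkin method and the continuity argument are classical. Three devices come from [1], which builds on [2, 3]: the multiplier $A^2u_t$, the use of the dissipation to control $u_{tt}$, and the transfer of a time derivative from the kernel to the solution.

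Sections 2 and 3 contain the whole proof and use no result of [1]. Section 4 recovers the singular limits of [1], with better rates for Mittag-Leffler kernels. Section 5 shows that one can take $T=T_0$ in Theorem A and that $2/3$ is optimal.

## 2. The energy inequality

In Sections 2 and 3, $T\le1$ and constants $C$ depend only on $\Omega,c,k,\kappa$. The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ show that $V_2$ is an algebra and that
$$\begin{gathered}\|g\|_{L^\infty}\le C|g|_2,\qquad |gh|_0\le C|g|_1|h|_1,\qquad |gh|_1\le C|g|_2|h|_1,\\ |\nabla g\cdot\nabla h|_0\le C\min\{|g|_2|h|_2,\ |g|_3|h|_1\}.\end{gathered}\tag{5}$$
Define
$$L_vw=((1+2kv)w)_{tt}+c^2Aw+K*Aw_t .$$

**Lemma 2.** *Let $v,w\in\mathcal U$, with $|2kv|\le\frac12$ pointwise. Then*
$$\|w\|_E^2+\|K*w_t\|_{L^2V_1}^2\le Ce^{C\sqrt T\|v\|_{\mathcal U}}\Big(|w_t(0)|_0^2+|w(0)|_1^2+\sup_{0\le t\le T}\int_0^t(L_vw,w_t)\,ds\Big).$$

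*Proof.* By the product rule, for almost every $t$,
$$\begin{aligned}(L_vw,w_t)={}&\frac12\frac d{dt}\Big[((1+2kv)w_t,w_t)+c^2|w|_1^2\Big]+(K*\nabla w_t,\nabla w_t)\\&+k(3v_tw_t+2v_{tt}w,\,w_t).\end{aligned}\tag{6}$$
The square bracket is comparable to $|w_t|_0^2+|w|_1^2$. Put
$$Y(t)=|w_t(t)|_0^2+|w(t)|_1^2+\int_0^t|K*w_t|_1^2\,ds,\qquad \beta=|v_t|_2+|v_{tt}|_1 .$$
By (5), the last term in (6) has modulus at most $C\beta Y$. Integrate (6) and apply (2) to each component of $\nabla w_t$. This gives $Y(t)\le CB+C\int_0^t\beta Y\,ds$, where $B$ is the expression in parentheses in the lemma. Since $\int_0^T\beta\,ds\le2\sqrt T\|v\|_{\mathcal U}$, Gronwall's inequality finishes the proof. ∎

The lemma applies equally on any subinterval $[0,\tau]$.

## 3. Proof of Theorem 1

Let $X$ be the span of the first $n$ eigenfunctions $e_1,\dots,e_n$ of $A$. The orthogonal projection $P$ onto $X$ has norm at most $1$ on each $V_j$. The Galerkin system for $u(t)\in X$ is
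$$P(u+ku^2)_{tt}+c^2Au+K*Au_t=Pf,\qquad(u,u_t)(0)=(Pu_0,Pu_1).\tag{7}$$
Write $N=N(\tau)$ for the $\mathcal U$ norm of $u$ on $[0,\tau]$. Note that $\max_t|f(t)|_1\le D$.

### Step 1. The a priori bound: Lemma 2 for $Au$

*There are constants $\rho\in(0,1]$ and $C_0\ge1$ such that every solution $u\in C^2([0,\tau];X)$ of (7), $\tau\le T$, with*
$$\max_{[0,\tau]}|u|_2\le\rho,\qquad\sqrt\tau\,N\le\rho\tag{8}$$
*satisfies $N\le C_0D$.*

Take $\rho$ so small that $|g|_2\le\rho$ implies $\|2kg\|_{L^\infty}\le\frac14$. In this step all time norms are over $[0,\tau]$, and the constants $C$ do not depend on $\rho$. We have
$$(u^2)_{tt}=2u_t^2+2uu_{tt},\qquad(|\nabla u|^2)_{tt}=2|\nabla u_t|^2+2\nabla u\cdot\nabla u_{tt}.$$
Hence (5) and (8) give
$$\|(u^2)_{tt}\|_{L^2V_1}+\|(|\nabla u|^2)_{tt}\|_{L^1V_0}\le C(\sqrt\tau N^2+\rho N)\le C\rho N.\tag{9}$$

Put $z=Au$ and test (7) with $Az_t\in X$. Since $(u+ku^2)_{tt}\in V_2=D(A)$, we may move $A$ onto this term. By the first identity in (4), and since $f(t)\in H_0^1$,
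$$(L_uz,z_t)=(\nabla f,\nabla z_t)+2k\big((|\nabla u|^2)_{tt},z_t\big).$$
By (9), the time integral of the last term is at most $C\rho N^2$. For the source term,
$$\int_0^t(\nabla f,\nabla z_t)\,ds=(\nabla f,\nabla z)\Big|_0^t-\int_0^t(\nabla f_t,\nabla z)\,ds\le3DN.$$
As $\sqrt\tau N\le1$, Lemma 2 yields
$$\|z\|_E^2+\|K*z_t\|_{L^2V_1}^2\le C(D^2+DN+\rho N^2).\tag{10}$$

Next, (7) says that $u_{tt}=Pf-kP(u^2)_{tt}-c^2z-K*z_t$. By (9) and (10), $\|u_{tt}\|_{L^2V_1}^2$ also satisfies the bound in (10). Adding the two bounds, we get
$$N^2\le C_1(D^2+DN+\rho N^2),$$
with $C_1\ge1$ independent of $\rho$. Decrease $\rho$ so that $C_1\rho\le\frac12$. Then $N^2\le2C_1(D^2+DN)$, so $N\le C_0D$ with $C_0=4C_1$.

### Step 2. Existence

Set $\eta=\rho/(2C_0)$. We may assume $D>0$, since otherwise $u=0$ is a solution. The bound $N(\tau)\le2C_0D$ implies (8), because both $\max_{[0,\tau]}|u|_2$ and $\sqrt\tau N$ are at most
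$$|u_0|_2+\sqrt\tau N\le2C_0\big(|u_0|_2+\sqrt TD\big)\le\rho.\tag{11}$$

When $\|2ku\|_{L^\infty}<1$, the map $h\mapsto P((1+2ku)h)$ is positive definite on $X$. So (7) can be written as
$$u_{tt}=\Phi(u,u_t,K*u_t,Pf),$$
with $\Phi$ smooth on an open subset of $X^4$. As long as $N(\tau)\le2C_0D$, the arguments of $\Phi$ stay in the compact subset given by
$$|u|_2\le\rho,\quad|u_t|_2\le2C_0D,\quad|K*u_t|_2\le2C_0D\|K\|_{\mathcal M},\quad|Pf|_1\le D.$$
Multiply $\Phi$ by a smooth cutoff equal to $1$ on this set, so that it becomes globally Lipschitz. We have $|(K*y)(t)|_0\le\|K\|_{\mathcal M}\max_{s\le t}|y(s)|_0$. Thus the $j$th increment of the Picard iteration for $(u,u_t)$ is $O(\Lambda^j/j!)$ on $[0,T]$ for some $\Lambda$, just as for an ordinary differential equation. The modified system therefore has a solution $u\in C^2([0,T];X)$.

The function $N(\tau)$ is continuous, and $N(0)\le D$. Whenever $N(\tau)\le2C_0D$, the cutoff is inactive on $[0,\tau]$, and Step 1 gives $N(\tau)\le C_0D$. So $N$ never reaches $2C_0D$. We obtain a solution $u^n$ of (7) on $[0,T]$ with $\|u^n\|_{\mathcal U}\le C_0D$.

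A subsequence converges weak-$*$ in $\mathcal U$ to some $u$ with $\|u\|_{\mathcal U}\le C_0D$. By Rellich's theorem it converges strongly in $L^2(\Omega\times(0,T))$. It is uniformly bounded, so $(u^n)^2\to u^2$ in that space as well.

Test (7) with $\psi(t)e_j$, where $\psi\in C_c^\infty(0,T)$, and move both time derivatives in the first term onto $\psi$. The other terms are weakly continuous and linear, so the limit $u$ solves the equation in (1). Weak convergence in $H^2V_1$ gives the initial conditions. By (11), $u$ also satisfies (8) on $[0,T]$. In particular, $|2ku|\le\frac14$.

### Step 3. Uniqueness and stability: Lemma 2 for $u-\tilde u$

Let $u$ be the solution just constructed, and let $\tilde u\in\mathcal U$ solve (1) with kernel $\tilde K$. Put $w=u-\tilde u$ and $v=(u+\tilde u)/2$. By the second identity in (4),
$$L_vw=Ah,\qquad h:=(\tilde K-K)*\tilde u_t,\qquad w(0)=w_t(0)=0.$$

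*Uniqueness.* Let $\tilde K=K$, so that $h=0$. Since $\tilde u\in C([0,T];L^\infty)$, there is a largest $\tau\in(0,T]$ such that $|2k\tilde u|\le\frac12$ on $[0,\tau]$. Lemma 2 gives $\tilde u=u$ there. Then $|2k\tilde u(\tau)|\le\frac14$, which forces $\tau=T$.

*Stability.* Now both solutions satisfy (8) and have $\mathcal U$ norm at most $C_0D$. Lemma 2 gives
$$\|w\|_E^2\le C\int_0^T|(Ah,w_t)|\,ds.\tag{12}$$
The integral is at most $\|h\|_{L^1V_2}\|w\|_E$. Young's convolution inequality gives $\|h\|_{L^1V_2}\le CD\|K-\tilde K\|_{\mathcal M}$. This proves the first bound in (3).

The integral in (12) is also at most $\|h\|_{L^1V_1}\|w_t\|_{L^\infty V_1}$. Put $G=(\tilde K-K)*1$. From $\tilde u_t=u_1+1*\tilde u_{tt}$ we get $h=Gu_1+G*\tilde u_{tt}$. By Young's inequality and interpolation,
$$\|h\|_{L^1V_1}\le CD\|G\|_{L^1},\qquad|w_t|_1\le|w_t|_2^{1/2}|w_t|_0^{1/2}\le CD^{1/2}\|w\|_E^{1/2}.$$
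Thus (12) gives $\|w\|_E^{3/2}\le CD^{3/2}\|G\|_{L^1}$, which is the second bound in (3). This proves Theorem 1, and with it Theorem A. ∎

## 4. The singular limits

Let $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$ for $\alpha>0$, and let $g_0=\delta_0$. The Laplace transform of $g_\alpha$ is $\zeta^{-\alpha}$. For $a,b\in(0,1]$ and $\theta>0$, the Mittag-Leffler kernels of [1] and their transforms are
$$K_\varepsilon(t)=\theta^{a-b}\varepsilon^{-a}t^{b-1}E_{a,b}\big(-(t/\varepsilon)^a\big),\qquad\hat K_\varepsilon(\zeta)=\frac{(\theta\zeta)^{a-b}}{1+(\varepsilon\zeta)^a}.\tag{13}$$
We use two standard facts [8, Ch. 3]. First, this transform formula holds, with absolute convergence, for $\operatorname{Re}\zeta>0$. Second, the kernel with $b=a$, which we call $p_\varepsilon$, is nonnegative. Its integral over $(0,\infty)$ is therefore $\hat p_\varepsilon(0+)=1$.

In [1], condition (2) is checked by Plancherel's theorem for some kernels and by resolvents of completely monotone functions for the others. The following variant of the Plancherel argument (compare [4, §2]) covers all of them.

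**Lemma 3.** *Let $\gamma>0$ and $0\le\alpha<1$. Suppose that, for $\operatorname{Re}\zeta>0$, the transform $\hat K(\zeta)$ converges absolutely and $\operatorname{Re}(1/\hat K(\zeta))\ge\gamma\min\{1,|\zeta|^\alpha\}$. Then (2) holds with $\kappa=\gamma/(2+2T/(1-\alpha))$.*

*Proof.* It suffices to treat scalar $y$ vanishing outside $(0,t)$. For $\sigma>0$, let $h(s)=e^{-\sigma s}(K*y)(s)$, with unitary Fourier transform $\mathcal Fh$. Put $J=\int_{\mathbb R}\min\{1,|\omega|^\alpha\}|\mathcal Fh|^2d\omega$. By Plancherel's theorem,
$$\int_0^te^{-2\sigma s}(K*y)\,y\,ds=\int_{\mathbb R}\operatorname{Re}\frac1{\hat K(\sigma+i\omega)}\,|\mathcal Fh|^2\,d\omega\ge\gamma J.$$
The part of $h$ with frequencies $|\omega|>1$ has squared $L^2$ norm at most $J$. By Cauchy–Schwarz, the remaining part is bounded pointwise by $(J/(1-\alpha))^{1/2}$. Hence $\int_0^th^2\,ds\le(2+2T/(1-\alpha))J$. Let $\sigma\to0$. ∎

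**Corollary 4.** *Let $0<\varepsilon<\bar\varepsilon$. In each case below, $K_\varepsilon$ and $K_0$ satisfy (2) with a common $\kappa$. For data as in Theorem 1, the corresponding solutions converge at the stated rate.*

| | $K_\varepsilon$ | $K_0$ | $\Vert u^\varepsilon-u^0\Vert_E$ | Rate in [1] |
|---|---|---|---|---|
| (i) | $\varepsilon K$, with $K$ satisfying (2) | $0$ | $O(\varepsilon)$ | $\varepsilon$ |
| (ii) | (13), $a\le b$, $\theta$ fixed | $\theta^{a-b}g_{b-a}$ | $O(\varepsilon^{2a/3})$ | $\varepsilon^{a/2}$ |
| (iii) | (13), $a>b$, $\theta/\varepsilon$ fixed | $0$ | $O(\varepsilon^{2(a-b)/3})$ | $\varepsilon^{(a-b)/2}$ |

*Case (i) includes $K=g_\alpha$ for $0\le\alpha<1$.*

*Proof.* For $|s|\le1$ and $\operatorname{Re}\zeta>0$ we have $\operatorname{Re}\zeta^s\ge\cos(\pi s/2)|\zeta|^s$. So Lemma 3 applies to $g_\alpha$. In case (i), $\varepsilon K$ satisfies (2) with constant $\kappa/\bar\varepsilon$, and the first bound in (3) gives the rate.

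For the kernels (13),
$$1/\hat K_\varepsilon=\theta^{b-a}\big(\zeta^{b-a}+\varepsilon^a\zeta^b\big)=(\theta/\varepsilon)^{b-a}\big((\varepsilon\zeta)^{b-a}+(\varepsilon\zeta)^b\big).$$
In case (ii), the first expression shows that Lemma 3 applies with $\alpha=b-a$, uniformly in $\varepsilon\ge0$. In case (iii), the exponents $b-a$ and $b$ lie in $(-1,1)$ and have opposite signs. One of the two powers of $\varepsilon\zeta$ thus has modulus at least $1$, and Lemma 3 applies uniformly with $\alpha=0$.

Comparing Laplace transforms gives, in cases (ii) and (iii) respectively,
$$(K_0-K_\varepsilon)*1=\theta^{a-b}\varepsilon^a\,g_{1+b-2a}*p_\varepsilon,\qquad K_\varepsilon*1=\theta^{a-b}g_{1+b-a}*p_\varepsilon .$$
The indices of $g$ are nonnegative and $\|p_\varepsilon\|_{L^1}\le1$. So the $L^1(0,T)$ norms are $O(\varepsilon^a)$ and $O(\varepsilon^{a-b})$. Now apply (3). ∎

## 5. Two complements

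**Proposition 5.** *In Theorem A one may take $T=T_0$, for any $T_0>0$. The exponent $2/3$ remains valid, and no uniform bound on $\|K_\varepsilon\|_{\mathcal M}$ is needed.*

*Proof.* Let $T=T_0$ and allow constants to depend on it. Lemma 2 holds with the same proof. For a Galerkin solution on $[0,\tau]$, put
$$S=S(\tau)=\max_{[0,\tau]}\big(\|u\|_{W^{2,4}}+\|u_t\|_{W^{1,4}}\big).$$
Since $W^{1,4}\subset L^\infty$, the nonlinear terms of Step 1, including those in (6) with $v=u$ and $w=z$, satisfy
$$|u_tz_t|_0+|u_{tt}z|_0+|(|\nabla u|^2)_{tt}|_0+|(u^2)_{tt}|_1\le CS\big(|u_t|_2+|u_{tt}|_1\big).$$
Repeat Step 1, integrating (6) directly without Gronwall's inequality. For small $S$ this gives $N^2\le C(D^2+DN+SN^2)$. So there is $\rho'>0$ such that $S\le\rho'$ implies $|2ku|\le\frac14$ and $N\le CD\le Cr$.

In that case, apply Lemma 2 with $v=u/2$ and $w=u$, for which $(L_vw,w_t)=(f,u_t)$. It gives $\|u\|_E\le C(r)r_0$. The inequalities $\|g\|_{L^4}\le C\|g\|_{L^2}^{1/4}\|g\|_{H^1}^{3/4}$ and $|g|_j^2\le|g|_{j-1}|g|_{j+1}$ give
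$$S\le C\|u\|_E^{1/8}N^{7/8}.$$
For small $r_0$ it follows that $S(0)\le\rho'/2$, and that $S(\tau)\le\rho'$ implies $S(\tau)\le\rho'/2$. Run Step 2 with the condition $S(\tau)\le\rho'$ in place of $N(\tau)\le2C_0D$. Step 3 is unchanged, except that its constants now depend on $r$. ∎

**Proposition 6.** *The exponent $2/3$ in (3) cannot be increased, even for $k=0$.*

*Proof.* Take $k=0$, $c=T=1$, $f=0$ and $u_0=0$. Let $Ae_j=\omega^2e_j$ with $|e_j|_0=1$ and $\omega$ large. Put $u_1=\eta\omega^{-2}e_j$, so that $D=\eta$. Choose
$$\tilde K=0,\qquad K(t)=\omega^{-1}(1-\omega t)e^{-\omega t}.$$
Then $1/\hat K=\omega(\zeta+2\omega+\omega^2/\zeta)$ has real part at least $2\omega^2$. By Lemma 3, (2) holds with any prescribed $\kappa$ when $\omega$ is large. Moreover, $\|K\|_{L^1}\le2\omega^{-2}$ and $\|K*1\|_{L^1}\le\omega^{-3}$.

Let $\chi(t)=\cos\omega t$. Then $\tilde u_t=\chi u_1$ and $u_t=(\chi-q)u_1$, where Duhamel's formula gives $q=\omega^2K*\chi*(\chi-q)$. Hence, on $[0,1]$,
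$$\|\omega^2K*\chi*\chi\|_{L^\infty}\le3\|q\|_{L^\infty}.$$
Laplace transforms show that $\omega^2K*\chi=\frac12(\chi-\omega K)$. Therefore $\omega^2K*\chi*\chi=\frac t4\cos\omega t+O(1/\omega)$, and $\|q\|_{L^\infty}\ge1/13$ for large $\omega$. Thus $\|u-\tilde u\|_E\ge D\omega^{-2}/13$, while $\|(K-\tilde K)*1\|_{L^1}\le\omega^{-3}$. Letting $\omega\to\infty$ rules out every exponent larger than $2/3$. ∎

Proposition 6 concerns the estimate that is uniform over data and kernels. It does not assert that the rates for the particular families in Corollary 4 are optimal.
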